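\documentclass[oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\def\Ind#1#2{#1\setbox0=\hbox{$#1x$}\kern\wd0\hbox to 0pt{\hss$#1\mid$\hss}
\lower.9\ht0\hbox to 0pt{\hss$#1\smile$\hss}\kern\wd0}
\def\ind{\mathop{\mathpalette\Ind{}}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\El}{\exists^{large}}
\newcommand{\tp}{\operatorname{tp}}
\newcommand{\dcl}{\operatorname{dcl}}
\newcommand{\bdd}{\operatorname{bdd}}

\begin{document}

\title{Simple theories with a dense independent subset}
\author{Claude}
\date{Autonomous unpublished manuscript}

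\begin{abstract}
Berenstein, Carmona and Vassiliev expanded a supersimple theory by an independent set dense in a partial type $\cG(x)$. Under two definability hypotheses they showed that the resulting class of $H$-structures is first order and has a supersimple theory. We find necessary and sufficient conditions for both conclusions, for every simple theory and every $\cG$ without algebraic realizations. The class is first order if and only if the quantifier $\El$ is eliminated, so no form of the non-finite cover property is needed. This settles the three cases they left open, among them ACFA. The expansion is simple (supersimple, stable) if and only if the closure of the base theory under $\El$ is so and a uniform finiteness condition holds. With no hypothesis the expansion can interpret arithmetic, even for a complete type in a theory of $SU$-rank one. In the first order case we describe forking and canonical bases.
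\end{abstract}

\maketitle

\section{Introduction}

Adding a predicate to a simple theory in a generic way usually requires some definability in the base theory. Generic predicates \cite{CP} rely on the elimination of $\exists^\infty$, and lovely pairs are first order exactly when the theory has the weak non-finite cover property (wnfcp) \cite{BPV}. Dense independent predicates were introduced for o-minimal theories in \cite{DMS} and for geometric theories in \cite{BV}.

Berenstein, Carmona and Vassiliev \cite{BCV} carried the last construction over to a supersimple theory $T$ with a partial type $\cG(x)$. Their $H$-structures are models of $T$ with a dense and codense set $H$ of forking-independent realizations of $\cG$. These share a complete theory $T^{ind}_\cG$, which is called \emph{first order} if its $|T|^+$-saturated models are $H$-structures. The main theorem of \cite{BCV} (Proposition 2.14 and Theorem 5.1 there) says that $T^{ind}_\cG$ is first order and supersimple under two hypotheses:
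\begin{itemize}
\item[(a)] $T$ eliminates $\El$, that is, ``$\theta(x,a)$ lies in a non-forking extension of $\cG$'' is a definable condition on $a$;
\item[(b)] the conditions $Q_{\varphi,\psi}(c)$, ``$\varphi(x,b)$ does not divide over $c$ for any $b\models\psi(y,c)$'', are type-definable.
\end{itemize}
Hypothesis (b) is a part of wnfcp. Because of it, first orderness was left open in \cite{BCV} for ACFA, for vector spaces with a generic automorphism and for Hrushovski's uncollapsed amalgam. The construction has since been used in \cite{CEHJR,Ra,Sc}.

Here $T$ is any simple theory, and $\cG$ is any partial type without algebraic realizations (under (a) this costs nothing, see Remark \ref{algebraic}). We determine exactly when each conclusion holds. First, \emph{$T^{ind}_\cG$ is first order if and only if $T$ eliminates $\El$} (Theorem \ref{firstorder}). Thus supersimplicity and (b) can both be dropped, and the three open cases have a positive answer. When (a) holds the expansion is simple, it inherits supersimplicity and stability, and the descriptions of forking and canonical bases in \cite{BCV} extend to it. For a complete type in a stable theory (a) is automatic.

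One could hope that $T^{ind}_\cG$ is always simple. This is false: it can define any countable graph, even when $T$ has $SU$-rank one and $\cG$ is complete. On the other hand, it can be superstable without being first order. Let $T^\sharp$ be the theory of a saturated model of $T$ in the language closed under $\El$. We prove that \emph{$T^{ind}_\cG$ is simple (supersimple, stable) if and only if $T^\sharp$ is so and, for each formula of $T^\sharp$, there is a finite bound on the number of independent realizations of $\cG$ in its small instances} (Theorem \ref{criterion}).

The new ingredient is Lemma \ref{cover}: a definable cover indexed by tuples from $H$, in which each point is covered a bounded number of times, has a subcover of bounded size. The codensity property can be expressed using only such covers. To apply this inside $T^\sharp$, where $H$ need not be forking-independent, we work with an abstract notion of largeness.

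Several ideas come from earlier work. $H$-bases and the back-and-forth argument are from \cite{BV,BCV}. Baldwin and Benedikt \cite{BB} proved that naming a small indiscernible set preserves stability. Casanovas and Ziegler \cite{CZ} generalized this by means of bounded formulas and the finite cover property over a predicate, and their work is the closest precedent for Lemma \ref{cover}. For geometric theories with algebraic independence, preservation of many dividing lines is proved in \cite{Ki}. Our notions of largeness are related to Fornasiero's existential matroids \cite{Fo} and to Simon's generically stable partial types \cite{Si}; the proof of (L3) in Lemma \ref{sharp} is the usual argument for the latter.

Section \ref{sec:basic} sets up $H$-structures and Section \ref{sec:axioms} axiomatizes them. Section \ref{sec:examples} contains applications and counterexamples. Section \ref{sec:simplicity} treats simplicity, forking and canonical bases.

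\section{$H$-structures: setting and basic properties}\label{sec:basic}

Throughout, $T$ is a complete simple theory in a language $\cL$, possibly many-sorted, with monster model $\fC$ and forking independence $\ind$. Put $\kappa_T=\aleph_0$ if $T$ is supersimple and $\kappa_T=|T|^+$ otherwise. The variable $x$ ranges over a fixed sort, $H$ is a new predicate on this sort, and $\cL_H=\cL\cup\{H\}$. Types and closures refer to $\cL$ unless they carry the subscript $H$.

\begin{defn}
Fix an automorphism-invariant proper ideal of definable sets (with parameters) in the variable $x$. Its members are \emph{small} and the other definable sets are \emph{large}. An element $b$, or its type, is \emph{large over $A$} if $b$ lies in no small $A$-definable set. The ideal is a \emph{notion of largeness} if:
\begin{itemize}
\item[(L1)] finite sets are small;
\item[(L2)] if $b$ is large over $A$ and $c$ is large over $Ab$, then $b$ is large over $Ac$;
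\item[(L3)] if $b$ is large over $A$ and $b\ind_AB$, then $b$ is large over $AB$.
\end{itemize}
A set $I$ is \emph{free over $A$} if every $h\in I$ is large over $A\cup(I\setminus\{h\})$. \emph{Free} means free over $\emptyset$.
\end{defn}

By compactness, a large formula or a large type has a realization that is large over any prescribed set.

The main example is \emph{$\cG$-largeness}, where $\cG(x)$ is a consistent partial type over $\emptyset$ without algebraic realizations. Here $\theta(x,a)$ is large if it has a solution $b\models\cG$ with $b\ind a$. Then $b$ is large over $A$ if and only if $b\models\cG$ and $b\ind A$, and the free sets are the independent sets of realizations of $\cG$.

\begin{rem}\label{algebraic}
In \cite{BCV} the set $K$ of algebraic realizations of $\cG$ may be non-empty, and it is then contained in $H$. The formula $x=a$ is large in their sense exactly when $a\in K$. So hypothesis (a) makes $K$ definable, hence finite, and it can be deleted from both $\cG$ and $H$. We do not treat infinite $K$. There the converse half of Theorem \ref{firstorder} fails for a trivial reason: take a pure set with infinitely many constants and $\cG=\{x=x\}$.
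\end{rem}

From now on a notion of largeness is fixed.

\begin{lem}\label{free}
Let $I$ be free over $A$.
\begin{enumerate}
\item If $J$ is free over $AI$, then $I\cup J$ is free over $A$.
\item If $I\ind_AB$, then $I$ is free over $AB$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $h\in I$. For (1) we may take $J$ finite. By (L2), $h$ stays large as the elements of $J$ are added one at a time to $A\cup(I\setminus\{h\})$. For (2), apply (L3) over $A\cup(I\setminus\{h\})$.
\end{proof}

\begin{defn}
A \emph{pair} is an $\cL_H$-structure $(M,H)$ with $M\prec\fC$ and $H$ free. For $A\subseteq\fC$ put $H(A)=H\cap A$ and
\[HB(A)=\{h\in H: h\text{ is not large over }A\cup(H\setminus\{h\})\},\qquad \widehat A=A\cup HB(A).\]
By (L1), $H(A)\subseteq HB(A)$. We call $A$ \emph{$H$-independent} if equality holds, that is, if $H\setminus A$ is free over $A$.
\end{defn}

\begin{lem}\label{basis}
Let $(M,H)$ be a pair.
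\begin{enumerate}
\item $\widehat A$ is the least $H$-independent set containing $A$, and it is the union of the $\widehat{A_0}$ for finite $A_0\subseteq A$. Adding elements of $H$ preserves $H$-independence.
\item If $B$ is $H$-independent and $a$ is a finite tuple, then $|HB(aB)\setminus B|<\kappa_T$.
\item Suppose $C\subseteq A\cap B$, the sets $C$ and $AB$ are $H$-independent, and $A\ind_CB$. Then $A$ is $H$-independent and $H(A)\cap H(B)=H(C)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The operator $HB$ is monotone, has finite character, and satisfies $HB(AJ)=HB(A)\cup J$ for $J\subseteq H$.

(2) Let $J=H\setminus B$ and choose $J_0\subseteq J$ with $|J_0|<\kappa_T$ and $a\ind_{BJ_0}J$. The set $J\setminus J_0$ is free over $BJ_0$, hence over $aBJ_0$. So $HB(aB)\setminus B\subseteq J_0$.

(3) The set $H(B)\setminus C$ is free over $C$, hence over $A$, and in particular it is disjoint from $A$. The set $H\setminus AB$ is free over $AB$. By Lemma \ref{free}(1) their union $H\setminus A$ is free over $A$.
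\end{proof}

It follows that for $\lambda\geq\kappa_T$, $|A|<\lambda$ implies $|\widehat A|<\lambda$.

\begin{defn}
Let $\lambda\geq\kappa_T$. A pair $(M,H)$ is a \emph{$\lambda$-$H$-structure} if the following hold for every $A\subseteq M$ with $|A|<\lambda$.
\begin{enumerate}
\item (Density) Every large type over $A$ is realized in $H$.
\item (Extension) If $A$ is $H$-independent, every $1$-type over $A$, in any sort, has a realization $b\in M$ with $HB(Ab)=H(A)$.
\end{enumerate}
An \emph{$H$-structure} is a $\kappa_T$-$H$-structure.
\end{defn}

For $\cG$-largeness, $A$ is $H$-independent if and only if $A\ind_{H(A)}H$, and for such $A$ the condition $HB(Ab)=H(A)$ means $b\ind_AH$. By taking non-forking extensions to $\widehat A$, we see that (2) amounts to realizing every $1$-type over any $A$ of size $<\lambda$ independently from $H$ over $A$. Thus for supersimple $T$ we recover \cite[Definition 2.3]{BCV}.

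\begin{lem}\label{realize}
Let $(M,H)$ be a $\lambda$-$H$-structure. Let $B\subseteq M$ be $H$-independent and $A\subseteq\fC$, both of size $<\lambda$, and let $I\subseteq A$ be free over $B$. There is an $\cL$-elementary map $f:AB\to M$, fixing $B$ pointwise, such that $f(A)B$ is $H$-independent and $H(f(A)B)=H(B)\cup f(I)$.
\end{lem}

\begin{proof}
Define $f$ one element at a time, first on $I$ by density and then on the rest of $A$ by extension. The image stays $H$-independent, at limit stages by Lemma \ref{basis}(1). No element of $H$ is added in the second phase.
\end{proof}

A bijection between $H$-independent subsets of two pairs is \emph{good} if it is $\cL$-elementary and preserves $H$ and its complement. A formula is \emph{bounded} if it is built from $\cL$-formulas by Boolean connectives and quantifiers $\exists z\in H$.

\begin{prop}\label{backforth}
Let $\lambda\geq\kappa_T$.
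\begin{enumerate}
\item $\lambda$-$H$-structures exist.
\item Good maps of size $<\lambda$ between $\lambda$-$H$-structures are $\cL_H$-elementary.
\item Good maps of size $<\lambda$ between pairs with density over sets of size $<\lambda$ preserve bounded formulas.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Build a continuous chain of pairs $(M_i,H_i)_{i<\lambda^+}$. Put $H_{i+1}=H_i\cup J_i$, where $J_i$ is free over $M_i$ and realizes all large types over $M_i$. Let $M_{i+1}\supseteq M_iJ_i$ realize all $1$-types over $M_iJ_i$. The union $(M,H)$ has density, and $H\setminus H_i$ is free over $M_i$. Given an $H$-independent $A\subseteq M_i$ and a $1$-type over $A$, realize it by $b\in M_{i+1}$ with $b\ind_AM_iJ_i$. By Lemma \ref{free}, first $H_{i+1}\setminus A$ and then $H\setminus A$ is free over $Ab$.

(2), (3) Let $f$ be good with domain $B$, and let $b$ be a new element. The set $HB(Bb)\setminus B$ is free over $B$. After transporting by an automorphism of $\fC$ extending $f$, Lemma \ref{realize} extends $f$ to a good map on $\widehat{Bb}$. If $b\in H$, then $\widehat{Bb}=Bb$ and only density is used. Both claims follow by back-and-forth.
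\end{proof}

The empty map is good, so all $H$-structures have the same complete theory. We denote it by $T^{ind}$, or by $T^{ind}_\cG$ in the case of $\cG$-largeness.

\section{Axiomatization}\label{sec:axioms}

Extend first order logic by a quantifier $\El x$, interpreted in $\fC$ as follows: $\El x\,\theta(x,a)$ holds if $\theta(b,a)$ holds for some $b$ large over $a$. Let $\cL^\sharp\supseteq\cL$ have a relation symbol for each formula of this logic. Let $\fC^\sharp$ be the resulting expansion of $\fC$, and $T^\sharp$ its first order theory. Note that $|T^\sharp|=|T|$.

The truth of an $\cL^\sharp$-formula at a tuple of $\fC$ depends only on the $\cL$-type of the tuple. Hence the witness $b$ above can be chosen large over any prescribed set. Also, by the Tarski--Vaught test, every $\aleph_0$-saturated $M\prec\fC$ is the universe of an elementary substructure $M^\sharp\prec\fC^\sharp$. By Lemma \ref{realize} this applies to $H$-structures. The structure $\fC^\sharp$ need not be saturated.

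\begin{defn}
Largeness is \emph{definable}, or $T$ \emph{eliminates $\El$}, if for every $\cL$-formula $\theta(x,y)$ the formula $\El x\,\theta(x,y)$ is equivalent in $\fC^\sharp$ to an $\cL$-formula. In this case $T^\sharp$ is a definitional expansion of $T$, and we identify the two.

Largeness is \emph{uniform} if for every $\cL^\sharp$-formula $\theta(x,y)$ there is $k<\omega$ such that, for all $a\in\fC$, if $\theta(\fC,a)$ contains a free set of size $k$ then $\El x\,\theta(x,a)$ holds.
\end{defn}

\subsection{Definable largeness}
In this subsection largeness is definable. Consider the following axioms, where $\theta$ ranges over $\cL$-formulas.
\begin{itemize}
\item[(A1)] $T$, together with the sentences (for $n\geq0$)
\[\forall z_0\dots z_n\in H\,\Big(\bigwedge_{i\geq1}z_0\neq z_i\wedge\theta(z_0,\dots,z_n)\to\El x\,\theta(x,z_1,\dots,z_n)\Big).\]
\item[(A2)] $\forall y\,(\El x\,\theta(x,y)\to\exists x\in H\,\theta(x,y))$.
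\end{itemize}
The models of (A1) are the pairs. A $\lambda$-saturated model of (A1) and (A2) has density over sets of size $<\lambda$.

Call an $\cL$-formula $\psi(y;z_1,\dots,z_m)$ \emph{thin} if it implies that the $z_i$ are distinct and, for each $i$, it is small in $z_i$ for all values of the other variables.

\begin{lem}\label{thin}\leavevmode
\begin{enumerate}
\item In any pair, $HB(A)$ is the set of coordinates of the tuples in the sets $\psi(a;H^m)$, for $\psi$ thin and $a$ a tuple from $A$.
\item For each thin $\psi$ there is $k<\omega$ such that $|\psi(a;H^m)|\leq k$ for all pairs and all $a\in\fC$.
\item Largeness is uniform.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Such coordinates clearly lie in $HB(A)$. Conversely, let $h\in HB(A)$. Choose a finite tuple $a$ from $A$ and a minimal finite $D\subseteq H$ containing $h$ such that $h$ is not large over $a\cup(D\setminus\{h\})$. Let $g\in D\setminus\{h\}$ and $E=a\cup(D\setminus\{g,h\})$. By minimality $h$ is large over $E$. Since it is not large over $Eg$, (L2) shows that $g$ is not large over $Eh$.

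So if $t=(t_1,\dots,t_m)$ enumerates $D$, then for each $i$ some $\theta_i(y;z)\in\tp(a,t)$ is small in $z_i$ at $a$ and the other coordinates of $t$. The formula
\[\bigwedge_{i\neq j}z_i\neq z_j\wedge\bigwedge_i\big(\theta_i\wedge\neg\El z_i\,\theta_i\big)\]
is thin and holds of $(a;t)$.

(2) We may enlarge $M$, keeping $H$, so that $a\in M$. By (1) and Lemma \ref{basis}(2), $|\psi(a;H^m)|\leq|T|$ in every model of (A1). Now use compactness.

(3) Apply (2) to $\theta(z,y)\wedge\neg\El x\,\theta(x,y)$.
\end{proof}

\begin{lem}\label{finite}
For every bounded formula $\beta(x,y)$ there is $N<\omega$ with the following property. In any model $(M,H)$ of {\rm(A1)} and {\rm(A2)}, if $|\beta(H,a)|>N$, then $\theta(H,c)\subseteq\beta(H,a)$ for some large $\cL$-formula $\theta(x,c)$ with $c\in M$.
\end{lem}

\begin{proof}
For an $\cL$-formula $\theta$, let $\delta_\theta(y)$ be
\[\exists w\,\big(\El x\,\theta(x,w)\wedge\forall x\in H\,(\theta(x,w)\to\beta(x,y))\big).\]
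By compactness it is enough to show that if $(M,H)$ is $|T|^+$-saturated and $\beta(H,a)$ is infinite, then some $\delta_\theta(a)$ holds. Since $|\widehat a|\leq|T|$, there is $h\in\beta(H,a)\setminus\widehat a$, and $h$ is large over $\widehat a$. If $h'\in H$ realizes $\tp(h/\widehat a)$, then $\widehat ah\mapsto\widehat ah'$ is good, so $\beta(h',a)$ holds by Proposition \ref{backforth}(3). By saturation, $\theta(H,c)\subseteq\beta(H,a)$ for a single $\theta(x,c)\in\tp(h/\widehat a)$.
\end{proof}

\subsection{Covers of bounded multiplicity}
In this subsection we assume only:
\begin{equation}\tag{$*$}
T^\sharp\text{ is simple and largeness is uniform.}
\end{equation}
By Lemma \ref{thin}(3), this holds whenever largeness is definable.

\begin{lem}\label{sharp}
In a monster model of $T^\sharp$, call $\theta(x,a)$ small if $\neg\El x\,\theta(x,a)$ holds. This is a definable notion of largeness for $T^\sharp$. If $(M,H)$ is an $H$-structure of $T$, then $(M^\sharp,H)$ satisfies {\rm(A1)} and {\rm(A2)} written for $T^\sharp$.
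\end{lem}

\begin{proof}
That the small sets form a proper ideal containing the singletons is expressed by sentences true in $\fC^\sharp$. In $\fC^\sharp$, the formula $\El z_1\dots\El z_n\,\chi(z,a)$ says that $\chi(z,a)$ has a solution whose coordinates are distinct and form a free set over $a$. So $T^\sharp$ proves that the quantifiers $\El$ commute. Now work in a monster model of $T^\sharp$.

(L2) Let $b$ be large over $A$ and $c$ large over $Ab$. Suppose $\theta(b,c)$ holds, where $\theta$ is over $A$ and $\theta(x,c)$ is small. Replacing $\theta$ by $\theta\wedge\neg\El x\,\theta$, we may assume that every instance $\theta(x,c')$ is small. Then $\El x\El y\,\theta$ holds and $\El y\El x\,\theta$ fails, a contradiction.

(L3) Let $b$ be large over $A$ but not over $AB$. Then $\theta(b,c)$ holds for some $c\in AB$ and some $\theta(x,y)$ all of whose instances are small. By uniformity, for some $k$,
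\[T^\sharp\vdash\neg\El z_1\dots\El z_k\,\exists y\bigwedge_{i}\theta(z_i,y).\]
Choose realizations $(b_i)_{i<\omega}$ of $\tp(b/A)$ with $b_i$ large over $Ab_{<i}$. This condition is type-definable and passes to subsequences, so we may take the sequence $A$-indiscernible. Then $\{\theta(b_i,y):i<\omega\}$ is $k$-inconsistent. Hence $\tp(c/Ab)$ divides over $A$, and $b$ is not independent from $B$ over $A$.

For the last assertion, (A1) holds because $M^\sharp\prec\fC^\sharp$ and $H$ is free. Axiom (A2) follows from density, since in $\fC$ the $\cL$-type of a tuple determines its $\cL^\sharp$-type.
\end{proof}

\begin{lem}\label{cover}
Let $\varphi(v,y)$ and $\psi(v,y;z)$ be $\cL^\sharp$-formulas, with $z=(z_1,\dots,z_m)$, and let $k<\omega$. There is $N<\omega$ such that the following holds for every $H$-structure $(M,H)$ of $T$ and every $a\in M$. Write $S(b)=\psi(b,a;H^m)$. If
\[1\leq|S(b)|\leq k\quad\text{for all }b\in\varphi(M,a),\]
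then some subset of $H^m$ of size at most $N$ meets $S(b)$ for all $b\in\varphi(M,a)$.
\end{lem}

\begin{proof}
We use induction on $k$, for all $\varphi$ and $\psi$ at once. If $k=0$, the hypothesis makes $\varphi(M,a)$ empty. Let $k>0$, assume the hypothesis, and put
\[\cF=\{S(b):b\in\varphi(M,a)\}.\]

\textbf{Claim 1.} There is a bounded formula $\mu$ of $T^\sharp$, depending only on $\varphi,\psi,k$, such that for $s=(s_1,\dots,s_k)\in(H^m)^k$, repetitions allowed, $\mu(s,a)$ holds if and only if $\{s_1,\dots,s_k\}\in\cF$.

Consider the formulas
\[\varphi'(v,y,s)=\varphi(v,y)\wedge\bigwedge_i\psi(v,y;s_i),\qquad
\psi'(v,y,s;z)=\psi(v,y;z)\wedge\bigwedge_iz\neq s_i.\]
For $b\in\varphi'(M,a,s)$, the set $\psi'(b,a,s;H^m)=S(b)\setminus\{s_1,\dots,s_k\}$ has at most $k-1$ elements. Moreover $\{s_1,\dots,s_k\}\notin\cF$ if and only if all these sets are non-empty. By induction this happens if and only if some $N'$ tuples meet all of them, where $N'$ is the bound for $\varphi',\psi',k-1$. So we can take for $\mu$ the formula
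\[\forall t_1,\dots,t_{N'}\in H^m\ \exists v\,\Big(\varphi'(v,y,s)\wedge\bigwedge_j\neg\psi'(v,y,s;t_j)\Big).\]

\textbf{Claim 2.} Every inclusion-minimal member of $\cF$ is contained in $HB(a)^m$.

Here $HB$ is computed in $T$. Let $b\in\varphi(M,a)$. By Lemma \ref{realize} there is $b'\in M$ realizing $\tp(b/\widehat a)$ with $HB(\widehat ab')=HB(a)$. Then $b'\in\varphi(M,a)$. Suppose that some $t\in S(b')$ has a coordinate $g\notin HB(a)$. Then $g$ is large over $ab'$ together with the coordinates of $t$ different from $g$. By density and (L1), its type over this set has infinitely many realizations in $H$. So $S(b')$ is infinite, a contradiction. Therefore $S(b')=S(b)\cap HB(a)^m$. If $S(b)$ is minimal, it equals $S(b')$, and the claim follows.

By Claim 1 there is a bounded formula $\beta(x,y)$, depending only on $\varphi,\psi,k$, such that $\beta(H,a)$ is the set of coordinates of tuples belonging to minimal members of $\cF$. By Claim 2, $\beta(H,a)\subseteq HB(a)$. But whenever $c\in M$ and $\El x\,\theta(x,c)$ holds, $\theta(x,c)$ has a solution large over $\widehat ac$, and hence by density a solution in $H\setminus HB(a)$. So $|\beta(H,a)|\leq N''$, where $N''$ is given by Lemma \ref{finite} applied to $T^\sharp$ and $\beta$.

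Every member of $\cF$ contains a minimal member, and this is non-empty. Thus $\beta(H,a)^m$ meets every member of $\cF$, and $N=(N'')^m$ works.
\end{proof}

For fixed $\varphi,\psi,k$ and $N$, the implication in Lemma \ref{cover}, quantified over $a$, is a first order sentence. Let (A3) be the set of these sentences, with $N$ as given by the lemma.

\begin{thm}\label{axioms}
Assume $(*)$, and write {\rm(A1)} and {\rm(A2)} for $T^\sharp$. For $\lambda>|T|$, every $\lambda$-saturated model of {\rm(A1)--(A3)} is a $\lambda$-$H$-structure of $T^\sharp$. Consequently {\rm(A1)--(A3)} axiomatize $(T^\sharp)^{ind}$, and $T^{ind}$ is the reduct of this theory to $\cL_H$.
\end{thm}

\begin{proof}
We work in $T^\sharp$. Let $(M,H)$ be such a model. It is a pair with density, so only extension is in question. Let $A\subseteq M$ be $H$-independent of size $<\lambda$, and let $q(v)$ be a type over $A$. In the monster model of $T^\sharp$ choose $b^*\models q$ with $b^*\ind_AM$. By Lemma \ref{free}(2), $HB(Ab^*)=H(A)$. By Lemma \ref{thin}, for each thin $\psi(v,y;z)$ and each $a\in A$ the set $X_{\psi,a}=\psi(b^*,a;H^m)$ is a finite subset of $H(A)^m$. Let $\Sigma(v)$ consist of $q(v)$ and all the formulas
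\[\forall z\in H^m\,\big(\psi(v,a;z)\to z\in X_{\psi,a}\big).\]
Its parameters lie in $A$. By Lemma \ref{thin}(1), any realization $b\in M$ of $\Sigma$ has $HB(Ab)=H(A)$. So it suffices to satisfy each finite part of $\Sigma$ in $M$.

Such a part is given by some $\varphi(v,a)\in q$ and by thin formulas $\psi_i(v,a;z_1,\dots,z_{m_i})$ with their finite sets $X_i$. We may assume that $a$ lists all parameters involved. Let $m=\max m_i$, and let $\psi(v,a;z_1,\dots,z_m)$ be
\[\bigvee_i\big(\psi_i(v,a;z_1,\dots,z_{m_i})\wedge(z_1,\dots,z_{m_i})\notin X_i\wedge z_{m_i}=\dots=z_m\big).\]
By Lemma \ref{thin}(2), the sets $\psi(b,a;H^m)$ have size at most some $k$. We need one of them, with $b\in\varphi(M,a)$, to be empty. If none is, (A3) gives $t_1,\dots,t_N\in H^m$ such that
\[M\models\forall v\,\Big(\varphi(v,a)\to\bigvee_j\psi(v,a;t_j)\Big).\]
This sentence does not mention $H$, so it applies to $b^*$. But $\varphi(b^*,a)$ holds and $\psi(b^*,a;H^m)$ is empty, a contradiction.

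Thus every model of (A1)--(A3) is a model of the complete theory $(T^\sharp)^{ind}$. By Lemmas \ref{sharp} and \ref{cover}, $(M^\sharp,H)$ is such a model whenever $(M,H)$ is an $H$-structure of $T$.
\end{proof}

\subsection{When the class is first order}
We now drop the assumption $(*)$.

\begin{thm}\label{firstorder}
For a simple theory $T$ with a notion of largeness, in particular with $\cG$-largeness, the following are equivalent.
\begin{enumerate}
\item $T$ eliminates $\El$.
\item For all $\lambda>|T|$, every $\lambda$-saturated model of $T^{ind}$ is a $\lambda$-$H$-structure.
\item Some $|T|^+$-saturated model of $T^{ind}$ is an $H$-structure.
\end{enumerate}
\end{thm}

\begin{proof}
(1)$\Rightarrow$(2) is Theorem \ref{axioms} with $T^\sharp=T$, and (2)$\Rightarrow$(3) is clear.

Let $(M,H)$ be as in (3), and let $\theta(x,y)$ be an $\cL$-formula. Let $U\subseteq S_y(T)$ be the set of types of tuples $a$ with $\theta(x,a)$ large. The restriction map $\rho:S_y(T^{ind})\to S_y(T)$ sends closed sets to closed sets.

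Let $a\in M$. If $\theta(x,a)$ is large, then $\theta(H,a)$ is infinite by density. If $\theta(H,a)$ is infinite, then by saturation it is not contained in $HB(a)$, so $\theta(x,a)$ is large. Hence $U$ is the image under $\rho$ of a closed set.

If $\theta(x,a)$ is small, Lemma \ref{realize} gives $a'\equiv a$ in $M$ with $HB(a')=\emptyset$, and then $\theta(H,a')=\emptyset$. By density this cannot happen if $\theta(x,a)$ is large. Hence the complement of $U$ is the image of the clopen set given by $\neg\exists x\in H\,\theta(x,y)$. So $U$ is clopen.
\end{proof}

\section{Examples}\label{sec:examples}

\subsection{ACFA, generic automorphisms of vector spaces, Hrushovski's amalgam}
In \cite[\S\S3.7--3.9]{BCV} it is shown that each of these theories eliminates $\El$ for its generic type, and it is asked whether the extension property is first order. Theorem \ref{firstorder} answers these questions, and Theorem \ref{simple} below gives supersimplicity.

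\begin{cor}
Let $T$ be a completion of ACFA, the theory of a vector space with a generic automorphism, or the theory of the uncollapsed Hrushovski amalgam, and let $\cG$ be the generic type. Then $T^{ind}_\cG$ is first order and supersimple.
\end{cor}

The argument neither uses nor decides wnfcp for these theories.

\subsection{Stable theories}

\begin{prop}\label{stable}
A simple theory $T$ is stable if and only if, for every set $A$ and every non-algebraic complete $1$-type $p$ over $A$, the theory $(T_A)^{ind}_p$ is first order. Here $T_A$ is $T$ with constants for $A$.
\end{prop}

\begin{proof}
Let $T$ be stable. For each $\theta(x,y)$, the global non-forking extensions of $p$ have only finitely many $\theta$-definitions. Their disjunction is $A$-invariant and defines $\El x\,\theta(x,y)$. So Theorem \ref{firstorder} applies.

Conversely, let $A$ be a model. For $a\in A$, the formula $\theta(x,a)$ is $p$-large if and only if it lies in $p$. By Theorem \ref{firstorder}, $p$ is definable. So all $1$-types over models are definable, and $T$ is stable.
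\end{proof}

\begin{rem}
In \cite[Proposition 2.12]{BCV} hypothesis (b) is stated to be necessary, as well as sufficient, for the extension property in saturated models. The necessity fails. Let $T$ be the theory of an equivalence relation $E$ with one class of each finite size, and let $\cG$ be its non-algebraic $1$-type. By Proposition \ref{stable}, $T^{ind}_\cG$ is first order. But for $\varphi=(x=y)$ and $\psi=E(y,z)$, the condition $Q_{\varphi,\psi}(c)$ says that the class of $c$ is finite, and this is not type-definable.
\end{rem}

\subsection{Expansions that are not simple}

\begin{prop}\label{wild}
Let $\Gamma$ be any graph on $\omega$ without isolated vertices. In each of the following situations, $T$ and $\cG$ can be chosen so that a copy of $\Gamma$ is definable in every $H$-structure.
\begin{enumerate}
\item $T$ has $SU$-rank one and $\cG$ is a complete type.
\item $T$ is the theory of an infinite set with constants and $\cG$ is a partial type.
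\end{enumerate}
In particular $T^{ind}_\cG$ can interpret true arithmetic.
\end{prop}

\begin{proof}
(1) Let $T$ be the theory of the random $3$-uniform hypergraph $R$ with distinct constants $c_i$, $i<\omega$, spanning no edge. Let $\cG(x)$ say that $x$ is none of the constants, and that $R(x,c_i,c_j)$ holds exactly when $ij$ is an edge of $\Gamma$. This type is complete by quantifier elimination, and a realization is large over $A$ if and only if it is not in $A$. If $u,v$ are not both constants, some large type over $uv$ contains $\neg R(x,u,v)$, and this type is realized in $H$. Hence $\forall x\in H\,R(x,u,v)$ defines $\{(c_i,c_j):ij\in\Gamma\}$.

(2) Let $c_i$, $i<\omega$, be distinct constants, and let $x=(u,v,w)$ range over the sort of triples. Let $\cG$ say that $w$ is none of the constants, and that $(u,v)\neq(c_i,c_j)$ whenever $ij$ is not an edge. If two independent triples share $(u,v)$, then $u$ and $v$ are constants. Together with density, this shows that ``there are two $w$ with $(u,v,w)\in H$'' defines the same set as before.
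\end{proof}

Theories of $SU$-rank one have wnfcp \cite{Va,BPV}. So hypothesis (b) alone does not give simplicity.

\subsection{A superstable expansion that is not first order}\label{nonfo}
Let $T$ be the theory of an equivalence relation $E$ with all classes infinite, together with predicates $P_n$, $n<\omega$, naming distinct classes. Let $\cG=\{x=x\}$. The formula $E(x,a)$ is large if and only if $a\in\bigcup_nP_n$, so $T^{ind}_\cG$ is not first order. It is nevertheless superstable, as is every theory of one equivalence relation with unary predicates.

\section{Simplicity}\label{sec:simplicity}

We begin with no assumption on the notion of largeness. For subsets of a pair, define
\[A\ind^H_CB\quad\Longleftrightarrow\quad\widehat{AC}\ind_{\widehat C}\widehat{BC}\ \text{ and }\ \widehat{AC}\cup\widehat{BC}\text{ is $H$-independent}.\]

\begin{lem}\label{lift}
In a $\lambda$-$H$-structure $(M,H)$, let $A,B$ and $C\subseteq A\cap B$ be $H$-independent sets of size $<\lambda$. Let $A^*\subseteq\fC$ satisfy $A^*\equiv_CA$ and $A^*\ind_CB$. Then there is $A'\subseteq M$ such that $A'\equiv_BA^*$, the map $A\mapsto A'$ is good, and $A'\ind^H_CB$.
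\end{lem}

\begin{proof}
The copy of $H(A)\setminus C$ in $A^*$ is free over $C$, hence over $B$. Lemma \ref{realize} gives $A'\equiv_BA^*$ with $A'B$ $H$-independent and $H(A'B)=H(B)\cup I'$, where $I'$ is the copy of $H(A)\setminus C$ in $A'$. By Lemma \ref{basis}(3), $A'$ is $H$-independent and $H(A')=H(C)\cup I'$.
\end{proof}

The next proposition holds even in the examples of Proposition \ref{wild}. What fails there is the passage to saturated models.

\begin{prop}\label{calculus}
On subsets of size $<\lambda$ of a $\lambda$-$H$-structure, $\ind^H$ is symmetric, invariant under automorphisms, and has the following properties.
\begin{enumerate}
\item For $C\subseteq B\subseteq D$: $A\ind^H_CD$ if and only if $A\ind^H_CB$ and $A\ind^H_BD$.
\item $A\ind^H_CB$ if and only if $A\ind^H_CB_0$ for all finite $B_0\subseteq B$.
\item For finite $a$ and any $B$, there is $C\subseteq B$ with $|C|<\kappa_T$ and $a\ind^H_CB$.
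\item If $A,B$ and $C\subseteq A\cap B$ are $H$-independent, there is a good map $A\mapsto A'$ over $C$ with $A'\ind^H_CB$.
\item Let $C\prec\fC$ be $H$-independent, and let $A_1,A_2,B_1,B_2$ be $H$-independent sets containing $C$. Suppose that $A_1\mapsto A_2$ is a good map over $C$, that $B_1\ind^H_CB_2$, and that $A_i\ind^H_CB_i$ for $i=1,2$. Then there is $A'\ind^H_CB_1B_2$ such that both maps $A_iB_i\mapsto A'B_i$ are good.
\end{enumerate}
\end{prop}

\begin{proof}
Symmetry and invariance are clear.

(1) We may assume that all four sets are $H$-independent and that $C\subseteq A$. If $A\ind^H_CD$, then $AB\ind_BD$ and $AD$ is $H$-independent, so $AB$ is $H$-independent by Lemma \ref{basis}(3). Both directions now follow from transitivity of $\ind$.

(2) This follows from (1), Lemma \ref{basis}(1) and finite character of $\ind$.

(3) Let $d=a\cup(HB(aB)\setminus\widehat B)$. By Lemma \ref{basis}(2), $|d|<\kappa_T$. Since $\kappa_T$ is regular, local character in $T$ and Lemma \ref{basis}(1) give $C\subseteq B$ with $|C|<\kappa_T$ and $d\ind_{\widehat C}\widehat B$. The set $d\widehat B$ is $H$-independent, hence so is $d\widehat C$ by Lemma \ref{basis}(3). Thus $d\ind^H_CB$, and $a\ind^H_CB$ by (1) and symmetry.

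(4) Use extension in $T$ and Lemma \ref{lift}.

(5) The set $B=B_1B_2$ is $H$-independent. The independence theorem in $T$ gives $A^*\ind_CB$ with $A^*\equiv_{B_i}A_i$. Let $A'$ be given by Lemma \ref{lift}. By (1), each $A'B_i$ is $H$-independent. So is $A_iB_i$, and the map between them is $\cL$-elementary and respects $H$.
\end{proof}

We use the Kim--Pillay theorem \cite{KP}. It says that if an invariant ternary relation on a monster model satisfies symmetry, transitivity (in the form (1)), finite character, local character, extension and the independence theorem over models, then the theory is simple and the relation is forking independence.

\begin{thm}\label{simple}
Suppose that the simple theory $T$ eliminates $\El$. Then $T^{ind}$ is simple and its forking independence is $\ind^H$. If $T$ is supersimple or stable, then so is $T^{ind}$.
\end{thm}

\begin{proof}
By Theorem \ref{firstorder}, a monster model of $T^{ind}$ is a $\lambda$-$H$-structure for $\lambda$ its degree of saturation. Good maps are elementary. Conversely, an automorphism over $C$ sending $a_1$ to $a_2$ induces a good map $\widehat{a_1C}\mapsto\widehat{a_2C}$. By Lemma \ref{thin}, $HB(A)$ is $\cL_H$-algebraic over $A$, so elementary substructures are $H$-independent. Hence Proposition \ref{calculus} supplies the hypotheses of the Kim--Pillay theorem, and its part (3) transfers supersimplicity.

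Let $T$ be stable, and let $C$ be an elementary substructure of size $\mu=\mu^{|T|}$. For finite $a$, enumerate $\widehat{aC}\setminus C$ by a tuple $d$ of length at most $|T|$. The type $\tp_H(a/C)$ is determined by $\tp(ad/C)$ and the set of coordinates of $d$ lying in $H$. There are at most $\mu$ possibilities, so $T^{ind}$ is stable.
\end{proof}

\begin{rem}
For $\cG$-largeness and $H$-independent $A$, $B$ and $C\subseteq A\cap B$, we have
\[A\ind^H_CB\quad\Longleftrightarrow\quad A\ind_{CH}B\ \text{ and }\ H(A)\cap H(B)=H(C),\]
which is a symmetric form of \cite[Theorem 5.3]{BCV}. To see this, let $J=H\setminus AB$. The left side gives $J\ind AB$, so $A\ind_CBJ$ and $A\ind_{CH}B$; the condition on the intersection is in Lemma \ref{basis}(3). The right side gives $A\ind_{CH(A)}BH$. Together with $J\ind BH(A)$ this yields $J\ind AB$. Together with $H(A)\setminus C\ind B$ it yields $A\ind_CB$.
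\end{rem}

We can now decide simplicity with no definability assumption. By \S\ref{nonfo}, the criterion covers cases that Theorem \ref{simple} does not.

\begin{thm}\label{criterion}
Let $T$ be a simple theory with a notion of largeness, for instance $\cG$-largeness. Then $T^{ind}$ is simple (respectively supersimple, stable) if and only if largeness is uniform and $T^\sharp$ is simple (respectively supersimple, stable). If largeness is not uniform, then $T^{ind}$ has the strict order property.
\end{thm}

\begin{proof}
Suppose that largeness is uniform and $T^\sharp$ has one of the three properties. Then $(*)$ holds. By Lemma \ref{sharp} and Theorem \ref{simple}, $(T^\sharp)^{ind}$ has the same property. By Theorem \ref{axioms}, $T^{ind}$ is a reduct of it, and all three properties pass to reducts.

For the rest, assume that $T^{ind}$ does not have the strict order property, and fix an $H$-structure $(M,H)$.

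\textbf{Claim.} Let $\theta(x,y)$ be an $\cL^\sharp$-formula that is equivalent on $M$ to an $\cL_H$-formula. Then $\theta$ has a bound $k$ as in the definition of uniformity, and $\El x\,\theta(x,y)$ is also equivalent on $M$ to an $\cL_H$-formula.

Suppose there is no bound. Then for every $n$ there are $a\in\fC$ with $\neg\El x\,\theta(x,a)$ and a free set $\{g_1,\dots,g_n\}\subseteq\theta(\fC,a)$ of size $n$. By Lemma \ref{realize} and invariance, we may assume that the $g_j$ lie in $H$. For $i\leq n$, the set $B_i=\{g_1,\dots,g_i\}$ is $H$-independent. So Lemma \ref{realize} gives $a_i\in M$ with $a_i\equiv_{B_i}a$ and $HB(a_iB_i)=B_i$. The elements of $H\setminus B_i$ are large over $a_i$, so they do not satisfy $\theta(x,a_i)$. Thus $\theta(H,a_i)=B_i$. The instances of $H(x)\wedge\theta(x,y)$ therefore form arbitrarily long strict chains, a contradiction.

So $k$ exists. By density, $\El x\,\theta(x,y)$ is equivalent on $M$ to $\exists^{\geq k}x\in H\,\theta(x,y)$. This proves the claim.

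By induction on formulas, largeness is uniform and $M^\sharp$ is a reduct of a definitional expansion of $(M,H)$. Hence $T^\sharp$ inherits simplicity, supersimplicity and stability from $T^{ind}$. Since simple theories do not have the strict order property, the proof is complete.
\end{proof}

Finally we extend \cite[Proposition 5.5]{BCV} to simple theories, where canonical bases may be hyperimaginary. We use the standard properties of canonical bases, and the independence theorem over boundedly closed sets, from \cite{HKP}.

\begin{prop}
Suppose $\cG$-largeness is definable. Let $B$ be an elementary substructure of a monster model of $T^{ind}$, let $a$ be a finite tuple, and let $h$ enumerate $HB(aB)\setminus B$. Then $c=Cb_H(a/B)$ and $e=Cb(ah/B)$ are interbounded in $T^{ind}$.
\end{prop}

\begin{proof}
Put $d=ah$, so that $dB=\widehat{aB}$. We also write $\ind^H$ for forking independence of hyperimaginaries in $T^{ind}$.

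Choose $B'$ realizing $\tp_H(B/ca)$ with $B'\ind^H_{ca}B$. Then $B\ind^H_cB'$, $a\ind^H_BB'$ and $a\ind^H_{B'}B$. Let $D=\widehat{BB'}$. The second independence gives $d\ind_BD$ and shows that $h$ is disjoint from $D$. The third gives $\widehat{aD}=\widehat{aB'}\cup D$, so $d\subseteq\widehat{aB'}$ and $d\ind_{B'}D$. Hence $e\in\bdd(B)\cap\bdd(B')\subseteq\bdd_H(c)$.

For the converse, let $H_0$ be the set of $g\in H$ that are not independent from $e\cup(H\setminus\{g\})$. Since $e\in\dcl(B)$, we have $H_0\subseteq H(B)$. Let $E=\bdd(eH_0)$. Then $E\subseteq\dcl(B)$, as $B$ is a model, and $H\setminus H_0\ind E$. The set $H_0$ is invariant under $\cL_H$-automorphisms fixing $e$, so $E\subseteq\bdd_H(e)$. It remains to show that every $\cL_H$-automorphism $\sigma$ fixing $E$ pointwise fixes $c$.

\textbf{Case 1:} $B\ind_E\sigma B$. Let $D=\widehat{B\cup\sigma B}$. The independence theorem over $E$ gives $d^*\ind_ED$ realizing $\tp(d/B)\cup\tp(\sigma d/\sigma B)$. By Lemma \ref{lift} there is $d'\equiv_Dd^*$ such that $dB\mapsto d'B$ is good and $d'\ind^H_BD$. By Lemma \ref{basis}(3), $d'\cup\sigma B$ is $H$-independent. Hence $d'\ind^H_{\sigma B}D$, and $d'$ realizes $\tp_H(\sigma d/\sigma B)$. So $\tp_H(a/B)$ and its image under $\sigma$ have a common non-forking extension, and $\sigma c=c$.

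\textbf{Case 2:} $\sigma$ is arbitrary. Again let $D=\widehat{B\cup\sigma B}$, and take $B^*\equiv_EB$ in $\fC$ with $B^*\ind_ED$. The copy of $H(B)\setminus H_0$ in $B^*$ is free over $D$. Lemma \ref{realize} gives $B''\equiv_DB^*$ with $B''D$ $H$-independent and $H(B''D)=H(D)\cup I$, where $I$ is the copy of $H(B)\setminus H_0$ in $B''$. From $H(D)\setminus H_0\ind E$ and $D\ind_EB''$ we see that $H(D)\setminus H_0$ is free over $B''$. By Lemma \ref{free}(1), $B''$ is $H$-independent and $H(B'')=H_0\cup I$.

So $B\mapsto B''$ is good, and it extends to an $\cL_H$-automorphism $\tau$, which fixes $E$. Case 1 applies both to $\tau$ and to $\sigma^{-1}\tau$. Therefore $\sigma c=c$.
\end{proof}

\end{document}
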